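\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\post}{\overline{\nu}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\hr}{\widehat{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf The worst-case risk of Bayes estimators\\ under Hellinger assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ordinary posterior distribution based on $n$ i.i.d.\ observations, assuming only a bound on the local Hellinger entropy of the model and a bound on the growth of the prior mass of Hellinger balls. Birg\'e's risk bound in this setting needs a finite average Kullback-Leibler divergence over such a ball. We remove this requirement and find the worst-case risk, up to universal constants, for every $n$, every pair of entropy and growth functions and every true distribution, inside or outside the model.

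In two cases we also find the best constants. For the uniform prior on a model which is bi-Lipschitz equivalent to a convex body of $\mathbb{R}^d$, the squared Hellinger risk of the posterior is at most $(1/4+o(1))\,d\,(n^{-1}\log d+K)$ as $d\to\infty$, where $K$ is the divergence from the true distribution to the model. Neither term can be reduced. For a true model and balls of prior mass $\exp[-Ar^{-2a}]$, $0<a<1$, the worst-case risk is equivalent to $A\,\Gamma(1-a)(2n)^{a-1}$.
\end{abstract}

\section{Introduction}
Our aim is to determine, for a fixed number of observations, how large the risk of a Bayes procedure can be when the model and the prior are known only through their Hellinger geometry. The setting is that of Birg\'e (2015), which goes back to Le Cam (1973, 1982).

We observe an i.i.d.\ sample $\X=(X_1,\ldots,X_n)$ from a distribution $P$ on a measurable space $\mathscr{X}$. The model $\mathscr{S}=\{P_t,\ t\in S\}$ has jointly measurable densities $f_t$ with respect to a $\sigma$-finite measure $\mu$, chosen so that $P$ also has a density $p$. We identify $S$ with $\mathscr{S}$ and use the Hellinger distance, $h^2(t,u)=\frac12\int(\sqrt{f_t}-\sqrt{f_u})^2d\mu$. A Borel prior $\nu$ on $S$ leads to the posterior $\post$, and a Bayes estimator $\ts$ is a measurable minimizer over $S$ of $u\mapsto\int w(h(u,t))\,d\post(t)$. As in Birg\'e (2015), $w$ is nondecreasing, vanishes only at $0$ and satisfies, for some positive $\alpha,a',B'$,
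\begin{equation}\label{loss}
x^\alpha w(z)\le w(xz)\le a'\exp[B'x^2]\,w(z)\quad\mbox{for }0<z\le1/2,\ \ 2\le x\le1/z.
\end{equation}
We call $\ts$ {\em quadratic} when $w(z)=z^2$. The two risks of interest are
\[
R_n=\E\left[\int h^2(P,P_t)\,d\post(t)\right]\qquad\mbox{and}\qquad\widetilde R_n=\E\left[h^2(P,P_{\ts})\right].
\]

Fix $s\in S$. From a local entropy function $D$ and a function $\beta$ which controls the growth of the prior around $s$, Birg\'e defines a critical radius $\eps$. His Theorem~3 bounds the risk of $\ts$ by a multiple of $\eps^2+K_n$, where $K_n$ is the prior average of the Kullback-Leibler divergence $K(P,P_t)$ over the ball of radius $\eps$ around $s$. This average can be infinite even if $P=P_s$, as in the uniform translation model. One would like to replace it by $K(P,P_s)$.

We show that this cannot be done and we identify the correct bound. Theorem~\ref{T-risk} gives an explicit function of $n$, $D$, $\beta$ and the pair $(P,P_s)$ which bounds both risks and which is attained, up to a universal factor, for every value of these arguments. When $D$ and $\beta$ are constant and $K(P,P_s)\le K$, for instance, the worst-case risk is of order
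\[
\min\left\{1,\ \frac{D+\beta\log\beta}{n}+\beta K\right\}.
\]
Theorems~\ref{T-param} and~\ref{T-nonparam} give the exact constants announced in the abstract. All our upper bounds come from one concentration result under the true distribution, Theorem~\ref{T-basic}, which also contains Birg\'e's bound.

Most general results on posterior rates ask for prior mass on Kullback-Leibler neighbourhoods; see Ghosal, Ghosh and van der Vaart (2000), Shen and Wasserman (2001) and, for misspecified models, Kleijn and van der Vaart (2006). Hellinger balls can replace them under moment conditions on likelihood ratios (Wong and Shen, 1995; Kleijn and Zhao, 2019; Kaji, 2026), and Kleijn (2021) assumes instead a weak form of contiguity. Baraud and Birg\'e (2020) and Baraud (2024) obtain bounds involving only the Hellinger distance, but for substitutes of the posterior.

The closest earlier work is that of Le Cam (1973, 1982, and 1986, Section~16.6). For $P\in\mathscr{S}$ he avoids divergences by comparing $P^{\otimes n}$ with the mixture over a ball of radius of order $n^{-1/2}$, as does Birg\'e in his Theorem~2. The idea of using so small a ball is Le Cam's, and for a true model his method already gives, in probability, the orders of our upper bounds. He found the resulting nonparametric rates unsatisfactory and suspected that the metric structure was insufficient; see the account in Section~2 of Kleijn (2021). Our contributions are the extension to an arbitrary $P$, the sharp form of the radius, and the lower bounds, which measure exactly what the metric structure can give.

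\paragraph{Some notations}
We write $\B(r)$ for the closed ball of $S$ with center $s$ and radius $r$, $f_t(\X)$ for $\prod_if_t(X_i)$, $\log_+$ for the positive part of the logarithm, and $\delta_*$ for the Dirac mass at an extra point $*$. We set
\[
b=h(P,P_s),\qquad\ell=\log\frac{p}{f_s},\qquad\lambda=(\ell-1)_+,\qquad\Lambda=\sum_{i=1}^n\lambda(X_i),\qquad Z=\int\frac{f_t(\X)}{p(\X)}\,d\nu(t),
\]
with $\ell=+\infty$ where $f_s=0$. When $Z=0$, $\post$ may be any probability on $S$. The symbols $\Prob$ and $\E$ always refer to the true distribution. The letters $c$ and $C$ denote positive constants, universal unless otherwise indicated, which may change from line to line.

\section{A toy example}\label{S-toy}
Let $\U[v,1]$ be the uniform distribution on $[v,1]$ and consider the model
\begin{equation}\label{toy}
P_{v,y}=(1-y)\,\U[v,1]+y\,\delta_*,\qquad0\le v,y\le1/2.
\end{equation}
It has a finite metric dimension, since the squared distance between two of its points is of order $|v-v'|+(\sqrt y-\sqrt{y'})^2$. Take $P=P_s=P_{0,0}$ and $V=\min_iX_i$. Then
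\[
h^2(P,P_{v,y})=1-\sqrt{(1-v)(1-y)}\qquad\mbox{and}\qquad f_{v,y}(\X)=\left(\frac{1-y}{1-v}\right)^n\one_{v\le V}.
\]
Given $0<a<1$, put half of the prior on the axis $y=0$, with distribution function $\exp[-v^{-a}]$, and half on the axis $v=0$, with distribution function $\exp[-y^{-a/(1-a)}]$. On each axis the remaining mass goes to the endpoint $1/2$. Then $\nu(\B(r))\ge\frac12\exp[-r^{-2a}]$. The same bound for Kullback-Leibler neighbourhoods would give the squared rate $n^{-1/(1+a)}$.

The actual rate is slower. Let $c=4^{-1/a}$ and let $n$ be large. On the second axis, the points with $y\le n^{a-1}$ contribute at least $\frac12\exp[-3n^a]$ to $Z$, while those with $y\le cn^{a-1}$ contribute at most $\exp[-4n^a]$. If $V\le c/n$, the whole first axis contributes at most $\exp[2-4n^a]$. With probability at least $1-e^{-c}$, almost all the posterior mass therefore lies where $h^2\ge cn^{a-1}/2$. If $a=1$ and the second half of the prior is put at $y=1/2$, the same computation shows that the posterior is inconsistent.

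Thus a single observation can eliminate all the prior mass near $s$, except that of the ball of radius about $\sqrt{V/2}$. We shall see that, with a suitable definition of $V$, nothing worse can happen.

\section{Concentration of the posterior distribution}
\subsection{Our assumptions}
A set is $x$-separated if its distinct points are at distances larger than $x$.

\begin{assumption}\label{A-dim}
For some nonincreasing function $D:(0,1]\to[1,+\infty)$, an $x$-separated subset of a ball of $S$ of radius $4x$ has at most $\exp[D(x)]$ points.
\end{assumption}

\begin{assumption}\label{A-prior}
For some nondecreasing sequence $\beta(j)\ge1$,
\[
\nu\left(\B(2^{1-j})\right)\le\exp[\beta(j)]\,\nu\left(\B(2^{-j})\right)\quad\mbox{for all }j\ge1.
\]
\end{assumption}

These are Birg\'e's two assumptions, the second one in a simpler form. His version, with parameters $\beta_0$ and $\gamma\in[1,4]$, implies ours with $\beta(j)=\gamma^3\beta_0(j\vee3)$. Ours implies his with $\beta_0=\beta$ and $\gamma=3/2$. We define the critical radius by
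\begin{equation}\label{J}
\eps=2^{-J},\qquad J=\max\left\{j\ge1\,\left|\,n4^{-j}\ge D(2^{-j})\vee\beta(j)\right.\right\},
\end{equation}
with $J=0$ if this set is empty. In all cases $n\eps^2\ge1$.

\subsection{The smallest $p$-value}
We make no assumption on $P$. Its position with respect to $P_s$ will be described by $b$, $\lambda$ and one more random variable. Since $K(P,P_s)\ge\int(\ell-1+e^{-\ell})\,dP$ and $2b^2\ge(1-e^{-1/2})^2P(\ell>1)$, we have
\begin{equation}\label{elem}
\int\lambda\,dP\le K(P,P_s)\qquad\mbox{and}\qquad P(\ell>1)\le13b^2.
\end{equation}
We also recall that $2b^2\le K(P,P_s)$.

For $(x,u)\in\mathscr{X}\times[0,1]$, let $\tau(x,u)=P_s(\ell>\ell(x))+uP_s(\ell=\ell(x))$. This is the randomized $p$-value of $x$ for testing $P_s$ against $P$. With $U_1,\ldots,U_n$ i.i.d.\ uniform and independent of $\X$, we set
\[
V=\min_{1\le i\le n}\tau(X_i,U_i)\qquad\mbox{and}\qquad F(v)=\Prob[V\le v].
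\]
If $P=P_s$, then $V$ is the minimum of $n$ uniform variables, as in Section~\ref{S-toy}. In general, the Neyman-Pearson Lemma shows that $\pi(v)=\Prob[\tau(X_1,U_1)\le v]$ is the largest power of a test of level $v$ based on one observation. Hence $\pi$ is concave, $\pi(v)\ge v$ on $[0,1]$, and $P(A)\le\pi(P_s(A))$ for all $A$. The function $F=1-(1-\pi)^n$ is concave too. Therefore, for $x\ge1$ and any nonincreasing $\Phi\ge0$,
\begin{equation}\label{scale}
F(xv)\le xF(v)\qquad\mbox{and}\qquad\E[\Phi(V/x)]\le x\,\E[\Phi(V)].
\end{equation}

\begin{lemma}\label{L-V}
For $0<\eta<1$, $\ \E[\log_+(1/(nV))]\le(1-\eta)^{-1}nK(P,P_s)+e/\eta$.
\end{lemma}
{\em Proof:} For all $y$, $\pi(v)\le P(\ell>y)+e^yv$. With $y=1+(1-\eta)x$ this gives $F(e^{-x}/n)\le nP(\lambda>(1-\eta)x)+e^{1-\eta x}$. Integrate over $x>0$ and use (\ref{elem}).\cqfd

\subsection{A basic concentration result}
For $0<\eta\le1/2$, let
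\[
T_\eta=\log\int\exp\left[2(1-\eta)nh^2(P,P_t)\right]d\post(t)\qquad\mbox{and}\qquad W=\log\frac{\nu(\B(\eps))}{Z}.
\]
The variable $T_\eta$ controls the whole posterior. Indeed, the set $\{t\,|\,2(1-\eta)nh^2(P,P_t)\ge T_\eta+x\}$ has posterior mass at most $e^{-x}$, and $2(1-\eta)nR_n\le\E[T_\eta]$ by Jensen's Inequality. The next theorem is proved in Section~\ref{S-proofs}, like all the results not followed by their proof.

\begin{theorem}\label{T-basic}
Let Assumptions~\ref{A-dim} and~\ref{A-prior} hold, let $P$ be arbitrary and $0<\eta\le1/2$. There are random variables $\zeta_1,\zeta_2\ge0$ with $\Prob[\zeta_i>x]\le e^{-x}$ for $x\ge0$, and a random radius $\hr\in\{(1-\eta)^m\eps,\ m\ge0\}\cup\{0\}$ with
\begin{equation}\label{radius}
\Prob[\hr<r]\le(1-\eta)^{-5}F(2r^2)\quad\mbox{for }0<r\le\eps,
\end{equation}
such that, almost surely,
\begin{align}
T_\eta&\le W+26\eta^{-1}n\eps^2+2nb^2+2\zeta_1,\label{num}\\
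W&\le\Lambda+\log\frac{\nu(\B(\eps))}{\nu(\B(\hr))}+\eta^{-1}\left[19n\eps^2+16nb^2+2\log(\eps/\hr)\right]+2\zeta_2.\label{den}
\end{align}
If $W$ is replaced by $-\log Z$, then (\ref{num}) holds for every prior.
\end{theorem}

Since $F$ is continuous on $[0,+\infty)$, integrating (\ref{radius}) gives
\begin{equation}\label{domin}
\E[\Phi(\hr)]\le(1-\eta)^{-5}\,\E\left[\Phi\left(\sqrt{V/2}\right)\right]
\end{equation}
for any nonincreasing $\Phi\ge0$ which vanishes on $[\eps,+\infty)$. To pass to Bayes estimators we use the following variant of Birg\'e's Proposition~3.

\begin{lemma}\label{L-est}
Under (\ref{loss}), $h^2(P,P_{\ts})\le C(w)\left[(T_{1/2}+1)/n+b^2\right]$. For a quadratic Bayes estimator, $\widetilde R_n\le9R_n$.
\end{lemma}

Birg\'e's Theorem~3 follows from (\ref{num}) alone, with a constant depending on $w$. His index $J_1$ satisfies $J\ge J_1-1$ and $\beta(J_1)\le n4^{-J_1}$. Restricting the integral $Z$ to $\B(2^{-J_1})$ and using Jensen's Inequality, we get $\E[W]\le n(4^{-J_1}+K_n)$. Since also $b^2\le2\cdot4^{-J_1}+K_n$, both $R_n$ and $\widetilde R_n$ are at most $C(w)(4^{-J_1}+K_n)$. Inequality (\ref{den}) is what allows us to do without $K_n$.

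\section{The worst-case risk of Bayes estimators}
Let
\[
\Sigma(v)=\sum_{j>J,\ 4^{-j}\ge v}\beta(j),\qquad\overline K=b^2+\int(\lambda\wedge n)\,dP
\]
and
\begin{equation}\label{RR}
\RR=1\wedge\left\{\eps^2+\overline K+\E\left[1\wedge\frac{\Sigma(V)}{n}\right]\right\}.
\end{equation}
This quantity depends only on $n$, $D$, $\beta$ and $(P,P_s)$. It does not change if we {\em enlarge} the sample space to $(\mathscr{X}\times[0,1])\cup\{*\}$ and replace $P$ and $P_s$ by their products with $\U[0,1]$. Here is our main result.

\begin{theorem}\label{T-risk}
(i) Under Assumptions~\ref{A-dim} and~\ref{A-prior}, for every $n\ge1$ and every $P$,
\[
R_n\le C\RR\qquad\mbox{and}\qquad\widetilde R_n\le C(w)\RR.
\]
(ii) Let $n$, $D$, $\beta$ and the pair $(P,P_s)$ be arbitrary. On the enlarged sample space there are a compact countable model containing $P_s$ and a prior, satisfying Assumptions~\ref{A-dim} and~\ref{A-prior}, such that $R_n\ge c\RR$ and, for every quadratic Bayes estimator, $\widetilde R_n\ge c\RR$.
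\end{theorem}

\paragraph{Interpretation}
The first term in (\ref{RR}) is Birg\'e's variance term. The second is a truncated divergence from $P$ to the single point $P_s$. By (\ref{elem}) it is at most $\frac32K(P,P_s)$ and also at most $14nb^2$, so that the theorem is informative even when $P$ is not absolutely continuous with respect to the model. The third term accounts for the prior mass lost between the radii $\eps$ and $\sqrt V$. When $P=P_s$ we have $F(v)\le1\wedge nv$, hence
\[
\RR\le\eps^2+\sum_{j>J}\beta(j)\left(n^{-1}\wedge4^{-j}\right).
\]

Misspecification also acts on the third term, because it makes $V$ smaller. For $0<\theta\le1$ and $y\ge1$, consider
\begin{equation}\label{pair}
P_s=\U[0,1],\qquad P=(1-\theta/n)P_s+(\theta/n)\,\U[0,e^{-y}/n].
\end{equation}
Then
\begin{equation}\label{pair2}
nK(P,P_s)\le(\theta+e^{-y})\log(1+\theta e^y),\qquad F(e^{-y}/n)\ge\Prob\left[\min_iX_i\le e^{-y}/n\right]\ge1-e^{-\theta}.
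\end{equation}
If $\beta(j)=4^{aj}$, the choice $\theta=1$, $y=a^{-1}\log n$ shows that a divergence of order $(\log n)/n$ can already keep the risk away from zero. In finite dimension the effect is as follows.

\begin{corollary}\label{C-const}
If $D$ and $\beta$ are constant, the supremum of $\RR$ over the pairs such that $K(P,P_s)\le K$ lies between two universal multiples of $1\wedge\left[(D+\beta\log\beta)/n+\beta K\right]$.
\end{corollary}
{\em Proof:} Note that $D+\beta\log\beta\ge D\vee\beta$. If $J=0$, both quantities are therefore of order one. Otherwise $D\vee\beta\le n\eps^2<4(D\vee\beta)$, and $\Sigma(v)$ differs from $\beta\log_+(\eps^2/v)/\log4$ by at most $\beta$. The upper bound follows from Lemma~\ref{L-V} and the inequality $\beta\log(n\eps^2)\le\beta\log\beta+n\eps^2$. For the lower bound, $F(1/n)\ge1/2$ gives the term $\beta\log\beta/n$. The term $\beta K$ is at most $4\eps^2$ if $nK<4$. Otherwise it is obtained from (\ref{pair2}) with $\theta=1$ and $y=nK/4$.\cqfd

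We also get the exact condition under which Hellinger balls suffice for consistency.

\begin{corollary}
Let $D$ and $\beta$ be fixed functions and $P=P_s$. The worst-case risk tends to zero as $n\to\infty$ if and only if $4^{-j}\beta(j)\to0$.
\end{corollary}
{\em Proof:} We always have $\eps\to0$. If $\beta(j)=o(4^j)$, then $v\Sigma(v)\to0$ as $v\to0$, uniformly in $n$. Since $1/(nV)$ is bounded in probability, $\RR\to0$. If $\beta(j)\ge c4^j$ for some $c>0$ and infinitely many $j$, take $n=4^j$. For large such $j$ we have $J<j$, and $\Sigma(V)\ge cn$ with probability at least $1/2$.\cqfd

\section{Two cases with exact constants}
\subsection{Parametric models}
Let $S$ be a convex body in $\mathbb{R}^d$, let $\nu$ be the uniform distribution on $S$, and assume that, for some $q>0$ and $\kappa\ge1$,
\begin{equation}\label{bilip}
q\|t-u\|\le h(t,u)\le\kappa q\|t-u\|\quad\mbox{for all }t,u\in S.
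\end{equation}
We set $K(P,\mathscr{S})=\inf_{s\in S}K(P,P_s)$.

\begin{theorem}\label{T-param}
(i) For all $n$, $d$, $P$ and $0<\eta\le1/2$,
\[
R_n\le\frac{d}{4(1-\eta)^7}\left[\frac{\log d}{n}+K(P,\mathscr{S})\right]+C(\kappa,\eta)\left[\frac dn+K(P,\mathscr{S})\right].
\]
(ii) Let $c<1/4$. If $d\ge d_0(c)$ and $n\ge n_0(c,d)$, there are a model of this type with $\kappa=6$ and a distribution $P\in\mathscr{S}$ such that, for every quadratic Bayes estimator,
\[
R_n\wedge\widetilde R_n\ge c\,(d\log d)/n.
\]
(iii) Let $c<1/4$, $d\ge1$ and $L>0$. If $n\ge n_0(c,d,L)$, there are a model of this type with $\kappa=6$ and a distribution $P$ such that, for every quadratic Bayes estimator,
\[
R_n\wedge\widetilde R_n\ge c\,d\,K(P,\mathscr{S})+L/n.
\]
\end{theorem}

In these models the T-estimators of Birg\'e (2006) have a risk bounded by $C(\kappa)[d/n+h^2(P,\mathscr{S})]$. The uniform prior can thus lose a factor $\log d$ even when the model is true. The unfavourable model in (ii) depends on $n$, and this is unavoidable: in a fixed model the logarithm disappears on average over the sample sizes.

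\begin{proposition}\label{P-cumul}
If Assumptions~\ref{A-dim} and~\ref{A-prior} hold with constant $D$ and $\beta$ and if $P=P_s$, then $\sum_{n=1}^NR_n\le C(D+\beta)\log(eN)$ for all $N\ge1$.
\end{proposition}

\subsection{Priors with exponentially small balls}
We now return to the situation of Section~\ref{S-toy}, which is typical of nonparametric priors.

\begin{theorem}\label{T-nonparam}
Fix $0<a<1$, $A>0$ and $D_0$ larger than a suitable universal constant. Let $R_n^*$ be the supremum of $R_n$ when $P=P_s$, Assumption~\ref{A-dim} holds with $D(x)=D_0x^{-2a}$ and $\nu(\B(r))\ge\frac12\exp[-Ar^{-2a}]$ for $0<r\le1$. Then
\[
R_n^*\sim A\,\Gamma(1-a)\,(2n)^{a-1}\quad\mbox{as }n\to\infty.
\]
\end{theorem}

By Section~\ref{S-toy}, the order $n^{a-1}$ is reached for all large $n$ by a single model and a single prior.

\section{Proofs}\label{S-proofs}
\subsection{Proof of Theorem~\ref{T-basic}}
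\paragraph{Proof of (\ref{num})}
We combine Le Cam's bound on the affinity of mixtures with a summation of square roots, as in Walker (2004). Let $\Delta=n\eps^2\ge1$ and $\omega=\nu(\B(\eps))$, and let $N$ be a maximal $\eps$-separated subset of $S$. By Assumption~\ref{A-dim}, for $x\ge\eps$ a ball of radius $2x$ can be covered by at most $e^\Delta$ balls of radius $x$, and a ball of radius $2\eps$ contains at most $e^\Delta$ points of $N$. Together with Assumption~\ref{A-prior} this gives, for $k\ge1$,
\begin{equation}\label{count}
|N\cap\B(2^k\eps)|\le e^{k\Delta}\qquad\mbox{and}\qquad\nu(\B(2^{k+1}\eps))\le e^{(k+1)\Delta}\omega.
\end{equation}
Both bounds are obvious if $J=0$. The second one holds for every prior if we take $\omega=1$, and this will prove the last assertion of the theorem.

Partition $S$ into Borel sets $C_u$, $u\in N$, with $C_u$ contained in the ball of center $u$ and radius $\eps$, and let $z_u=(h(P,P_u)-\eps)_+$. Then
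\begin{equation}\label{lecam}
\E\left[\left(\int_{C_u}\frac{f_t(\X)}{p(\X)}\,d\nu(t)\right)^{1/2}\right]\le\sqrt{\nu(C_u)}\,\exp[-nz_u^2].
\end{equation}
To see this, write the normalized mixture of the $P_t^{\otimes n}$ over $C_u$ as the product of its successive conditional densities. Each of them is a mixture of the $f_t$, $t\in C_u$. By concavity of the square root it lies within distance $\eps$ of $P_u$, so that its affinity with $P$ is at most $1-z_u^2$. Integrating $X_n,\ldots,X_1$ in turn gives (\ref{lecam}).

Let $I=\int\exp[2(1-\eta)nh^2(P,P_t)]\,(f_t(\X)/p(\X))\,d\nu(t)$, so that $T_\eta=W+\log(I/\omega)$ when $Z>0$. Since $h(P,P_t)\le z_u+2\eps$ on $C_u$,
\[
\E\left[\sqrt{I/\omega}\right]\le\sum_{u\in N}\sqrt{\nu(C_u)/\omega}\ \exp\left[n\left((1-\eta)(z_u+2\eps)^2-z_u^2\right)\right].
\]
Let $k=k(u)$ be the smallest positive integer such that $u\in\B(2^k\eps)$. Then $k\eps\le2^{k-1}\eps\le z_u+\eps+b$, hence
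\[
(1-\eta)(z_u+2\eps)^2-z_u^2+\left(2k+\tfrac12\right)\eps^2\le-\eta z_u^2+6\eps z_u+\tfrac{13}{2}\eps^2+2\eps b\le13\eta^{-1}\eps^2+b^2.
\]
By (\ref{count}) and the Cauchy-Schwarz Inequality, $\sum_{k(u)=k}\sqrt{\nu(C_u)/\omega}\le e^{(k+1/2)\Delta}$. As $\sum_{k\ge1}e^{-k\Delta}<1$, the variable $\sqrt{I/\omega}\,\exp[-13\eta^{-1}n\eps^2-nb^2]$ has mean at most one. We take for $\zeta_1$ the positive part of its logarithm. If $Z=0$, then $W=+\infty$ and there is nothing to prove.

\paragraph{Proof of (\ref{radius}) and (\ref{den})}
Let $A_t=\{f_t\le\eta^2f_s\}\cup\{f_s=0\}$, so that $(1-\eta)^2P_s(A_t)\le2h^2(s,t)$. Let $G$ be the random set of those $t$ for which $A_t$ contains no observation. Since $P(A_t)\le\pi(P_s(A_t))$,
\[
\Prob[t\notin G]\le F\left(2(1-\eta)^{-2}h^2(s,t)\right).
\]
Put $r_m=(1-\eta)^m\eps$ and $\nu_m=\nu(\cdot\,|\,\B(r_m))$. Let $\widehat m$ be the first $m\ge0$ such that $\nu_m(G)\ge\eta$ and let $\hr=r_{\widehat m}$, with $\hr=0$ if there is no such $m$. If $r_{m+1}<r\le r_m$, Markov's Inequality and Fubini's Theorem give
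\[
\Prob[\hr<r]\le\Prob[\nu_m(G^c)>1-\eta]\le(1-\eta)^{-1}F\left(2(1-\eta)^{-4}r^2\right),
\]
and (\ref{radius}) follows from (\ref{scale}).

On $G$ we use truncated log-likelihood ratios, a device familiar from Wong and Shen (1995). Let $H=\sqrt e/\eta$ and $Y_t=\sum_i\log\left[(p/f_t)(X_i)\wedge H^2\right]$. Outside $A_t$ we have $\log(p/f_t)\le\lambda+\log H^2$, hence
\begin{equation}\label{good}
f_t(\X)/p(\X)\ge\exp[-\Lambda-Y_t]\quad\mbox{for }t\in G.
\end{equation}
For all $z\ge0$, $z^{-1}\wedge H\le2-z+H(1-z)^2$. For $z\ge1/H$ this follows from the identity $z^{-1}=2-z+(1-z)^2/z$, and for $z<1/H$ from the fact that the right-hand side decreases on $[0,1]$. Taking $z=\sqrt{f_t/p}$, we get, for $t\in\B(\eps)$,
\[
\E\left[e^{Y_t/2}\right]\le\left[1+(1+2H)h^2(P,P_t)\right]^n\le e^{\chi},\qquad\chi=8\eta^{-1}n(\eps^2+b^2).
\]
Set $M_m=\int e^{Y_t/2}d\nu_m(t)$ and $\zeta_2=\log_+\left(\sum_{m\ge0}e^{-m-1-\chi}M_m\right)$. The sum has mean at most one, so that $\zeta_2$ has the required tail. H\"older's Inequality gives $\nu_m(G)^3\le M_m^2\int_Ge^{-Y_t}d\nu_m(t)$. When $\hr>0$ we apply this with $m=\widehat m$ and deduce from (\ref{good}) that
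\[
Z\ge\nu(\B(\hr))\,\eta^3\exp\left[-\Lambda-2(\widehat m+1+\chi+\zeta_2)\right].
\]
Since $\widehat m\le\eta^{-1}\log(\eps/\hr)$ and $2+3\log(1/\eta)\le3\eta^{-1}n\eps^2$, we obtain (\ref{den}). When $\hr=0$ its right-hand side is infinite.\cqfd

\subsection{Proof of Lemma~\ref{L-est}}
Let $z^2=(T_{1/2}+2B')/n+b^2$. We may assume that $z\le1/2$. From $h^2(s,t)\le2h^2(P,P_t)+2b^2$, $2B'/z^2\le n$ and Jensen's Inequality, we get
\[
\int h^2(s,t)\,d\post(t)\le2z^2\qquad\mbox{and}\qquad\int\exp\left[B'h^2(s,t)/z^2\right]d\post(t)\le e^{2B'}.
\]
By (\ref{loss}), $w(h(s,t))\le a'w(z)\exp[4B'+B'h^2(s,t)/z^2]$, so that the posterior loss of $s$ is at most $a'e^{6B'}w(z)$. Moreover $\post(\B(2z))\ge1/2$. If $h(s,\ts)=(x+2)z$ with $x\ge2$, the posterior loss of $\ts$ is thus at least $x^\alpha w(z)/2$. Hence $x^\alpha\le2a'e^{6B'}$, which proves the first claim.

For a quadratic estimator, let $\rho^2=\int h^2(P,P_t)\,d\post(t)$. Then
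\[
\int h^2(\ts,t)\,d\post(t)\le\iint h^2(u,t)\,d\post(u)\,d\post(t)\le4\rho^2,
\]
and Minkowski's Inequality gives $h(P,P_{\ts})\le3\rho$.\cqfd

\subsection{Proof of Theorem~\ref{T-risk}}
For the upper bound, take $\eta=1/2$ in Theorem~\ref{T-basic}. The radius $\hr$ is then dyadic or zero, and Assumption~\ref{A-prior} with $\beta\ge1$ implies that
\begin{equation}\label{dyadic}
\log\frac{\nu(\B(\eps))}{\nu(\B(\hr))}+4\log\frac{\eps}{\hr}\le4\Sigma(\hr^{\,2}).
\end{equation}
Since $T_{1/2}\le n$, it follows that
\[
T_{1/2}\le\sum_{i=1}^n(\lambda(X_i)\wedge n)+4\left(\Sigma(\hr^{\,2})\wedge n\right)+90n\eps^2+34nb^2+2\zeta_1+2\zeta_2.
\]
By (\ref{domin}) and (\ref{scale}), $\E[\Sigma(\hr^{\,2})\wedge n]\le64\,\E[\Sigma(V)\wedge n]$. Hence $\E[T_{1/2}]\le Cn\RR$, and Lemma~\ref{L-est} completes the proof of (i).

For (ii) we work on the enlarged space, where the variables $\tau_i=\tau(X_i,U_i)$ are observed and $\tau$ is uniform under $P_s$. Let $R^*$ be the supremum, over the compact countable models containing $P_s$ and the priors satisfying our assumptions, of the smallest risk of a quadratic Bayes estimator. By Lemma~\ref{L-est} it suffices to prove that $R^*\ge c\RR$. The model $S=\{s\}$ gives $R^*\ge b^2$. It therefore remains to show that
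\begin{align}
\eps^2&\le C(R^*+b^2),\label{low1}\\
1\wedge\int(\lambda\wedge n)\,dP+\E\left[1\wedge\frac{\Sigma(V)}n\right]&\le C(R^*+b^2+\eps^2).\label{low2}
\end{align}

\paragraph{Step 1: proof of (\ref{low1})}
We may assume that $b\le\eps/20000$. Write $\Delta=n\eps^2$ and $\overline\beta=\beta(J+1)$.

Suppose first that $\Delta\le100\overline\beta$. Take $S=\{s,t\}$ with $P_t=(1-x^2)P+x^2\delta_*$ and $x=\eps/20$, and let $\nu(\{s\})=e^{-\overline\beta}$. Both assumptions hold, because $|S|=2$ and $h(s,t)\le\eps$. With probability at least $1/5$ we have $f_s(\X)/p(\X)\le5/4$. As $nx^2\le\overline\beta/4$, the posterior odds of $t$ are then at least $\frac45(e^{\overline\beta}-1)e^{-0.26\overline\beta}>1$. Hence $\ts=t$ and the loss is at least $x^2/2$.

Suppose now that $\Delta>100\overline\beta$. Then $D(\eps/2)>\Delta/4$ by (\ref{J}). We use oscillating densities, in the spirit of Barron, Schervish and Wasserman (1999). Let $\theta=\eps^2/100$ and $M=\lceil e^{\Delta/5}\rceil$. For $1\le k\le M$, let $f_{t_k}(x,u)=p(x)(1+\varphi_k(u))$, where $\varphi_k(u)$ is the $k$-th Rademacher function of $u/\theta$ if $u\le\theta$, and zero otherwise. In $\mathbb{L}_2$, consider the orthonormal vectors
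\[
\phi=\sqrt p\qquad\mbox{and}\qquad\xi=\sqrt p\ \frac{\theta-\one_{u\le\theta}}{\sqrt{\theta(1-\theta)}}.
\]
We add a point $t_0$ defined by $\sqrt{f_{t_0}}=\sqrt{1-y^2}\,\phi+y\xi$ with $y=\sqrt\theta/20$; this function is nonnegative. The model $\{s,t_0,\ldots,t_M\}$ has diameter less than $\eps/2$ and at most $e^{\Delta/4}$ points, so that Assumption~\ref{A-dim} holds. The prior gives mass $1/2$ to $s$ and $1/(2M)$ to each of $t_1,\ldots,t_M$, so that Assumption~\ref{A-prior} holds.

The average $M^{-1}\sum_{k\ge1}f_{t_k}(\X)/p(\X)$ has mean one and variance at most $(1+\theta)^n/M\le e^{-19}$. With probability at least $1/3$, it exceeds $1/2$ while $f_s(\X)/p(\X)\le2$. On this event $\post(\{t_1,\ldots,t_M\})\ge1/5$. Now $\ts$ maximizes $\langle\sqrt{f_t},\psi\rangle$, where $\psi=\int\sqrt{f_t}\,d\post(t)$. For $k\ge1$,
\[
\langle\sqrt{f_{t_k}},\xi\rangle=(1-2^{-1/2})\sqrt{\theta(1-\theta)}\ge5y,
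\]
so that $\langle\psi,\xi\rangle\ge y-\sqrt2\,b$. We also have $\|\psi-\phi\|\le\sqrt\theta=20y$ and $b\le y/100$. Therefore
\begin{align*}
\langle\sqrt{f_{t_0}}-\phi,\psi\rangle&\ge y(y-\sqrt2\,b)-0.51y^2>0.4y^2,\\
\langle\sqrt{f_s}-\phi,\psi\rangle&=\langle\sqrt{f_s}-\phi,\psi-\phi\rangle-b^2\le20\sqrt2\,by<0.3y^2.
\end{align*}
Thus $\ts\ne s$ and the loss is at least $y^2/2$. This proves (\ref{low1}).

\paragraph{Step 2: a family of models}
Let $x_k=16^{-k}$ for $k\ge1$. Given distributions $Q_k$ on $\mathscr{X}\times[0,1]$, to be chosen in Step~4, with
\begin{equation}\label{Qk}
h(Q_k,P_s)\le x_k/8,
\end{equation}
we consider the model made of $P_\infty=P_s$ and the $P_k=(1-x_k^2)Q_k+x_k^2\delta_*$. The prior is defined by
\[
\nu(\{l>k\})=e^{-\beta(4k)}\,\nu(\{l\ge k\})\quad\mbox{for }k\ge1.
\]
In particular $\nu(\{l>k\})\le\nu(\{k\})$. Let $\xi_k$ be the restriction of $\sqrt{f_k}-\sqrt{f_s}$ to $\mathscr{X}\times[0,1]$ and let $x_\infty=0$. Then
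\[
\|\xi_k\|\le\sqrt2\,x_k/8+x_k^2\le x_k/4\qquad\mbox{and}\qquad2h^2(P_k,P_l)=(x_k-x_l)^2+\|\xi_k-\xi_l\|^2,
\]
from which
\begin{equation}\label{ladder}
x_k/2<h(P_k,P_l)\le3x_k/4\quad\mbox{for }k<l\le\infty.
\end{equation}
If $j<k<l$, then $h(P_j,P_k)>8h(P_k,P_l)$. An $x$-separated subset of a ball of radius $4x$ thus has at most two points, and Assumption~\ref{A-dim} holds. Moreover, $\B(2^{1-j})\setminus\B(2^{-j})$ is $\{k\}$ if $j=4k+1$ with $k\ge1$, and is empty otherwise. Hence Assumption~\ref{A-prior} holds.

The quadratic Bayes estimators of this model satisfy
\begin{equation}\label{locate}
\post(\{1,\ldots,k\})\ge3/4\quad\Longrightarrow\quad\ts\le k\quad\Longrightarrow\quad h^2(P,P_{\ts})\ge x_k^2/2.
\end{equation}
The second implication comes from the mass at $*$. For the first one, let $m>k$ and write
\[
2h^2(P_m,P_l)-2h^2(P_k,P_l)=(x_k-x_m)(2x_l-x_k-x_m)+\langle\xi_k-\xi_m,2\xi_l-\xi_k-\xi_m\rangle.
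\]
For $l\le k$ this is at least $[(15/16)^2-(17/64)(49/64)]x_kx_l\ge2x_k^2/3$. For $l>k$ it is at least $-9x_k^2/8$, by (\ref{ladder}). Its posterior mean is therefore positive and $m$ is not a minimizer.

\paragraph{Step 3: reduction to a function of $V$}
By the definition of $\tau$, $\ell$ is $P$-almost surely a nonincreasing function of $\tau$. We may thus write $\lambda=\lambda^*(\tau)$ with $\lambda^*$ nonincreasing, and $\max_i\lambda(X_i)=\lambda^*(V)$. Let $y_0$ be the largest $y\in[0,n]$ such that $\Prob[\Lambda\ge y]\ge1/12$, and set
\[
\Sigma'(v)=\sum_{4l>J,\ x_l^2/64\ge v}\beta(4l),\qquad g(v)=1\wedge\frac{y_0\vee\lambda^*(v)\vee\Sigma'(v)}{n}.
\]
We claim that the left-hand side of (\ref{low2}) is at most $C\,\E[g(V)]$. Associating $l=\lceil j/4\rceil$ with each $j$ shows that $\Sigma(v)\le4\Sigma'(4^{-6}v)$. By (\ref{scale}), this settles its second term.

For the first term, let $\overline\lambda=\lambda\wedge n$ and $m=n\left(1\wedge\int\overline\lambda\,dP\right)$, which we may assume to be positive. We check that $n\E[g(V)]\ge m/4$ by considering three cases.
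\begin{itemize}
\item If $Y=\sum_i\overline\lambda(X_i)\one_{\overline\lambda(X_i)\le m}$ has mean at least $m/2$, then $\E[Y^2]\le(\E[Y])^2+m\E[Y]\le3(\E[Y])^2$. The Paley-Zygmund Inequality gives $\Prob[Y\ge m/4]\ge1/12$, so that $y_0\ge m/4$.
\item If $nP(\overline\lambda>m)>1$, then $\Prob[\Lambda\ge m]\ge1/2$ and $y_0\ge m$.
\item Otherwise, the inequality $1-(1-z)^n\ge nz/2$ for $0\le z\le1/n$ gives
\[
\E\left[\max_i\overline\lambda(X_i)\right]\ge\frac n2\int_0^\infty P(\overline\lambda>y\vee m)\,dy=\frac n2\int_{\overline\lambda>m}\overline\lambda\,dP\ge\frac m4.
\]
\end{itemize}

\paragraph{Step 4: proof of (\ref{low2})}
Let $k_1$ be the largest $k\ge1$ such that $x_k\ge8(\eps+b)$. If there is none, (\ref{low2}) is trivial. The events $E_k=\{g(V)\ge4x_k^2\}$ increase with $k$. Let $k_2$ be the smallest $k\le k_1$ such that $\Prob[E_k]>1/2$, with $k_2=k_1$ if there is none. We choose
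\[
Q_1=P,\qquad Q_k=P\left(\cdot\,\left|\,g(\tau)<4x_{k-1}^2\right.\right)\ \ (2\le k\le k_2),\qquad Q_k=P_s\left(\cdot\,\left|\,\tau>x_k^2/64\right.\right)\ \ (k>k_2).
\]
Removing a set of probability $z$ by conditioning moves a distribution by at most $\sqrt z$ in Hellinger distance. This gives (\ref{Qk}) for $k>k_2$. For $2\le k\le k_2$, the removed probability $z$ satisfies $1-(1-z)^n=\Prob[E_{k-1}]\le1/2$, so that $z\le1/n\le\eps^2$. Hence $h(Q_k,P_s)\le\eps+b$ for all $k\le k_2$ and (\ref{Qk}) holds again.

By (\ref{elem}), $\int e^{-(\ell\wedge1)}dP\le1+5b^2$. The event
\[
H_1=\left\{\sum_{i=1}^n(\ell(X_i)\wedge1)\ge-5nb^2-\log2\right\}
\]
therefore has probability at least $1/2$. The indicators of $H_1$, of $H_2=\{\Lambda\ge y_0\}$ and of $E_k$ are nonincreasing in each $\tau_i$. Bounded nonincreasing functions of independent real variables are positively correlated, by the inequality of Harris (1960). Hence
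\[
\Prob[H_1\cap H_2\cap E_k]\ge\Prob[E_k]/24.
\]

Suppose that this intersection occurs for some $k\le k_2$, and let $j\le k$ be the first index for which $E_j$ occurs. Then $f_j(\X)/p(\X)\ge(1-x_j^2)^n\ge\exp[-2nx_j^2]$, while $f_l(\X)=0$ for $j<l\le k_2$. For $l>k_2$ we have $f_l(\X)\le f_s(\X)\one_{V>x_l^2/64}$. Every $l$ with $4l>J$ satisfies $x_l<\eps$, hence $l>k_2$. The definitions of $\nu$ and $H_1$ thus give
\[
\sum_{l>k_2}\nu(\{l\})\frac{f_l(\X)}{p(\X)}\le\nu(\{l>k_2\})\,e^{-\Sigma'(V)}\frac{f_s(\X)}{p(\X)}\le2\nu(\{j\})\exp\left[5nb^2-\Lambda-\Sigma'(V)\right].
\]
On $H_2\cap E_j$ we have $\Lambda+\Sigma'(V)\ge ng(V)\ge4nx_j^2$. Since $x_j\ge8(\eps+b)$, we get
\[
\post(\{l>j\})\le2\exp[5nb^2-2nx_j^2]\le2e^{-64},
\]
and (\ref{locate}) shows that the loss is at least $x_j^2/2\ge x_k^2/2$. Consequently
\[
\Prob\left[h^2(P,P_{\ts})\ge x_k^2/2\right]\ge\Prob[E_k]/48\quad\mbox{for all }k\le k_1,
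\]
where for $k>k_2$ we used that $\Prob[E_{k_2}]>1/2$. Finally,
\[
g(V)\le4x_{k_1}^2+1024\sum_{k\le k_1}x_k^2\one_{E_k}\qquad\mbox{and}\qquad\sum_{k\ge1}x_k^2\one_{z\ge x_k^2/2}\le3z\quad\mbox{for }z\ge0.
\]
As $x_{k_1}<128(\eps+b)$, we conclude that $\E[g(V)]\le C(R^*+b^2+\eps^2)$. With Step~3 this proves (\ref{low2}).\cqfd

\subsection{Proof of Theorem~\ref{T-param}}
Fix $s\in S$ and let $K=K(P,P_s)$. By the convexity of $S$, the ratio of $\nu(\{\|t-s\|\le x\})$ to $x^d$ is nonincreasing in $x$. Hence $\nu(\B(r'))\le(\kappa r'/r)^d\nu(\B(r))$ for $r\le r'$. Together with the usual volume bound for packings, this shows that our assumptions hold with $D=\beta=d\log(9\kappa)$. In particular $n\eps^2\le4d\log(9\kappa)$. Theorem~\ref{T-basic} and (\ref{elem}) give
\[
2(1-\eta)nR_n\le(d+2/\eta)\,\E[\log(\eps/\hr)]+C(\kappa,\eta)(d+nK).
\]
By (\ref{domin}) and Lemma~\ref{L-V},
\[
\E[\log(\eps/\hr)]\le\frac{1}{2(1-\eta)^5}\left[\log(2n\eps^2)+\frac{nK}{1-\eta}+\frac e\eta\right].
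\]
Taking the infimum over $s$ proves (i).

For the lower bounds, let $S=\{\|t\|\le1/2\}$. The sample space consists of $[0,1]$, with Lebesgue measure, and of the atoms $*$ and $(i,\pm)$, $1\le i\le d$, with counting measure. For $0<z\le1/2$, define
\[
\psi_z(x)=1\wedge(xz^{-2}-1)_+\ \mbox{ for }x\in[0,1],\qquad\psi_z(*)=z\sqrt{5/3},
\]
and let $\psi_0=\one_{[0,1]}$. Direct integration gives $\|\psi_z\|_2=1$ and $\|\partial_z\psi_z\|_2^2=11$, so that $z\mapsto\psi_z$ is $\sqrt{11}$-Lipschitz.

Let $\eta>0$ be small and $y$ large, and define $\sigma$ by $n\sigma^2=(1+\eta)^{-4}dy/2$. We take $n$ so large that $\sigma$ is as small as needed below. Choose $t_0$ with $\|t_0\|=\sigma$. Let $B$ be the Euclidean ball of center $t_0$ and radius $\eta\sigma$, and let $z(t)$ be the Euclidean distance from $t$ to $\{0\}\cup B$. The model is
\[
\sqrt{f_t}=\sqrt{1-\|t\|^2}\ \psi_{z(t)}\ \mbox{ on }[0,1]\cup\{*\},\qquad\sqrt{f_t}(i,\pm)=(\pm t^{(i)})_+,
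\]
where the $t^{(i)}$ are the coordinates of $t$. The atoms $(i,\pm)$ contribute between $\|t-u\|^2/2$ and $\|t-u\|^2$ to $2h^2(t,u)$. The rest contributes at most $(\sqrt{11}+3^{-1/2})^2\|t-u\|^2$. Hence $\|t-u\|/2\le h(t,u)\le3\|t-u\|$, which is (\ref{bilip}) with $\kappa=6$. Note that $P_0=\U[0,1]$.

Let $P$ be carried by $[0,1]$, so that $h(P,P_{t_0})\ge\sigma/\sqrt2$, and let
\begin{equation}\label{smallr}
0<r\le\eta\sigma e^{-y/2}.
\end{equation}
On the event $E=\{\min_iX_i\le r^2\}$, the likelihood vanishes whenever $z(t)\ge r$. The posterior is then carried by $\{\|t\|\le r\}\cup\{\|t-t_0\|\le2\eta\sigma\}$. The likelihood is at most one everywhere, and on $B$ it equals $(1-\|t\|^2)^n\ge\exp[-(1+\eta)^3n\sigma^2]$. Therefore, on $E$ and for $y\ge y_0(\eta)$,
\[
\post(\{\|t\|\le r\})\le\left(\frac{r}{\eta\sigma}\right)^d\exp\left[\frac{dy}{2(1+\eta)}\right]\le\exp\left[-\frac{\eta dy}{2(1+\eta)}\right]\le\eta^2.
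\]
It follows that $\int h^2(t_0,t)\,d\post(t)\le(9\eta\sigma)^2$ and, by the definition of $\ts$, that $h(\ts,t_0)\le18\eta\sigma$. The triangle inequality now yields
\begin{equation}\label{paramlow}
R_n\wedge\widetilde R_n\ge\Prob[E]\left(2^{-1/2}-18\eta\right)^2\sigma^2\ge\Prob[E]\,(1-C\eta)\frac{dy}{4n}.
\end{equation}

For (ii), take $P=P_0$, $y=\log d$ and $r^2=1/(\eta n)$. Condition (\ref{smallr}) holds for large $d$, and $\Prob[E]\ge1-e^{-1/\eta}$. It remains to choose $\eta$ small enough.

For (iii), take $r^2=e^{-y}/n$ and $P$ as in (\ref{pair}) with $\theta=\eta$. For large $y$, (\ref{smallr}) holds and (\ref{pair2}) gives $\Prob[E]\ge1-e^{-\eta}$ and $nK(P,\mathscr{S})\le(\eta+e^{-y})y$. If $\eta$ is small, then $(1-e^{-\eta})(1-C\eta)/4>c\eta$. The claim follows from (\ref{paramlow}) by taking $y$ large enough.\cqfd

\subsection{Proof of Proposition~\ref{P-cumul}}
We adapt the chain rule argument that Barron (1987) used for predictive densities. Write $Z_n$ for $Z$ and let $I_n=-\E[\log Z_n]$, with $I_0=0$. This is the divergence from $P^{\otimes n}$ to the Bayes mixture, so that it is nondecreasing in $n$. At sample size $N$ we have
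\[
N\eps^2\le4(D+\beta),\qquad-\log\nu(\B(\eps))\le J\beta\le\beta\log N,\qquad\E[\Sigma(V)]\le\beta\log(eN).
\]
By (\ref{den}), (\ref{dyadic}), (\ref{domin}) and (\ref{scale}), it follows that $I_N\le C(D+\beta)\log(eN)$. In particular $Z_N>0$ almost surely.

Let $m=\lfloor n/2\rfloor$. Conditionally on $X_1,\ldots,X_m$, apply the last assertion of Theorem~\ref{T-basic} to the other $n-m$ observations, with $\eta=1/2$ and with the current posterior as the prior. The corresponding value of $Z$ is $Z_n/Z_m$, hence
\[
(n/2)R_n\le I_n-I_m+C(D+\beta).
\]
Divide by $n$ and sum over $n\le N$. Each increment $I_i-I_{i-1}$ receives a total weight of at most $\sum_{n=i}^{2i-1}n^{-1}\le1$, which gives the result.\cqfd

\subsection{Proof of Theorem~\ref{T-nonparam}}
Assumption~\ref{A-prior} holds with $\beta(j)=1+A4^{aj}$. Thus $n\eps^2$ and $\eps^{-2a}$ are $O(n^{a/(1+a)})=o(n^a)$. Moreover $\Lambda=b=0$, and $\E[\log(\eps/\hr)]=O(\log n)$ by (\ref{domin}). Theorem~\ref{T-basic}, together with (\ref{domin}) applied to $\Phi(r)=(r^{-2a}-\eps^{-2a})_+$, gives
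\[
2(1-\eta)nR_n^*\le(1-\eta)^{-5}A\,\E[(2/V)^a]+o(n^a).
\]
Here $\E[V^{-a}]=n\int_0^1v^{-a}(1-v)^{n-1}dv\sim\Gamma(1-a)n^a$. Letting $n\to\infty$ and then $\eta\to0$ proves the upper bound.

For the lower bound we use the model (\ref{toy}), which satisfies Assumption~\ref{A-dim} with a universal constant. Half of the prior lies on the axis $y=0$, with distribution function $\exp[-Ah^{-2a}(P,P_{v,0})]$ for $v<1/2$. This ensures the required bound on $\nu(\B(r))$. The other half is the law of $(v,y(v))$, where $v$ is uniform on $[\eta/n,1/(\eta n)]$ and
\[
y(v)=(1-\eta)A(2/v)^a/n.
\]
Since $a<1$, $y(v)$ tends to zero uniformly on this interval.

Let $V=\min_iX_i$ and assume that $2\eta\le nV\le1/\eta$. The terms $o(1)$ below are uniform on this event. As $h^2(P,P_{v,0})\sim v/2$, the first half of the prior contributes to $Z$ at most $\exp[-(1+o(1))A(2/V)^a]$. The points of the second half with $(1-\eta/2)V\le v\le V$ have prior mass at least $\eta^3/2$ and contribute at least
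\[
\frac{\eta^3}{2}\exp\left[-(1+o(1))\frac{1-\eta}{1-\eta/2}\,A(2/V)^a\right].
\]
The posterior mass of the second half therefore tends to one. Its points with a positive likelihood have $v\le V$, hence $h^2(P,P_{v,y(v)})\ge y(V)/2$. Since $nV$ converges in distribution to a standard exponential variable,
\[
\liminf_{n\to\infty}\,(2n)^{1-a}R_n^*\ge(1-\eta)A\int_{2\eta}^{1/\eta}x^{-a}e^{-x}dx.
\]
We conclude by letting $\eta\to0$.\cqfd

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1mm}

BARAUD, Y. (2024). From robust tests to Bayes-like posterior distributions. {\it Probab. Theory Related Fields} {\bf 188}, 159--234.

BARAUD, Y. and BIRG\'E, L. (2020). Robust Bayes-like estimation: Rho-Bayes estimation. {\it Ann. Statist.} {\bf 48}, 3699--3720.

BARRON, A.R. (1987). Are Bayes rules consistent in information? In {\it Open Problems in Communication and Computation} (T.M. Cover and B. Gopinath, eds.), 85--91. Springer, New York.

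BARRON, A.R., SCHERVISH, M.J. and WASSERMAN, L. (1999). The consistency of posterior distributions in nonparametric problems. {\it Ann. Statist.} {\bf 27}, 536--561.

BIRG\'E, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 42}, 273--325.

BIRG\'E, L. (2015). About the non-asymptotic behaviour of Bayes estimators. {\it J. Statist. Plann. Inference} {\bf 166}, 67--77. Numbering as in arXiv:1402.3695.

GHOSAL, S., GHOSH, J.K. and van der VAART, A.W. (2000). Convergence rates of posterior distributions. {\it Ann. Statist.} {\bf 28}, 500--531.

HARRIS, T.E. (1960). A lower bound for the critical probability in a certain percolation process. {\it Proc. Cambridge Philos. Soc.} {\bf 56}, 13--20.

KAJI, T. (2026). The Hellinger bounds on the Kullback-Leibler divergence and the Bernstein norm. arXiv:2601.17860.

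KLEIJN, B.J.K. (2021). Frequentist validity of Bayesian limits. {\it Ann. Statist.} {\bf 49}, 182--202. Numbering as in arXiv:1611.08444.

KLEIJN, B.J.K. and van der VAART, A.W. (2006). Misspecification in infinite-dimensional Bayesian statistics. {\it Ann. Statist.} {\bf 34}, 837--877.

KLEIJN, B.J.K. and ZHAO, Y.Y. (2019). Criteria for posterior consistency and convergence at a rate. {\it Electron. J. Stat.} {\bf 13}, 4709--4742.

Le CAM, L. (1973). Convergence of estimates under dimensionality restrictions. {\it Ann. Statist.} {\bf 1}, 38--53.

Le CAM, L. (1982). On the risk of Bayes estimates. In {\it Statistical Decision Theory and Related Topics III, Vol.~2} (S.S. Gupta and J.O. Berger, eds.), 121--137. Academic Press, New York.

Le CAM, L. (1986). {\it Asymptotic Methods in Statistical Decision Theory}. Springer, New York.

SHEN, X. and WASSERMAN, L. (2001). Rates of convergence of posterior distributions. {\it Ann. Statist.} {\bf 29}, 687--714.

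WALKER, S. (2004). New approaches to Bayesian consistency. {\it Ann. Statist.} {\bf 32}, 2028--2043.

WONG, W.H. and SHEN, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. {\it Ann. Statist.} {\bf 23}, 339--362.

}
\end{document}
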